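\documentclass[pre]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\prt}{\partial}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Stationary dispersive shock of the Benjamin-Ono-Burgers equation:
existence, uniqueness and the Whitham limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Benjamin-Ono-Burgers equation is proved to have a stationary dispersive
shock for every viscosity $\eps>0$. The shock is unique up to translation for
small $\eps$ and for $\eps\ge1$. It is represented exactly by an infinite chain
of complex poles, and the balance of forces in this chain yields the Whitham
envelope as $\eps\to0$, uniformly over the whole shock. Two properties lying
beyond the modulation theory are found: the leading solitons are located at the
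zeros of the Airy function, and both tails are algebraic.
\end{abstract}

\maketitle

\section{Introduction}

When dispersion dominates over dissipation, a breaking wave develops into a
train of oscillations called a dispersive shock, or undular bore. Such trains
are usually described by Whitham's averaging method \cite{whitham} in the
formulation of Gurevich and Pitaevskii \cite{GP1}. A weak viscosity can arrest
their spreading and produce a bore of permanent form. For the
Korteweg-de Vries-Burgers equation this bore was calculated by averaging in
\cite{GP2,AKN}. Its profile obeys an ordinary differential equation, and its
existence and uniqueness were proved by Bona and Schonbek \cite{BS}.

Internal waves in a deep fluid are governed by the nonlocal Benjamin-Ono (BO)
equation \cite{benjamin,ono}. With viscosity it becomes the
Benjamin-Ono-Burgers (BOB) equation
\begin{equation}\label{bob}
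 u_t+uu_x+Hu_{xx}=\eps u_{xx},\qquad
 Hu(x)=\frac1\pi\,\mathrm{P.V.}\!\int\frac{u(y)}{y-x}\,dy .
\end{equation}
Matsuno, Shchesnovich, Kamchatnov and Kraenkel \cite{MSKK} derived the Whitham
equations for (\ref{bob}) and found their stationary solution. Take the states
$u=2$ on the left and $u=0$ on the right, and measure $x$ from the front of the
bore, which moves with unit velocity. Their result is that the bore looks
locally like the periodic wave
\begin{equation}\label{W}
 W_k(x)=\frac{2k^2}{1-\sqrt{1-k^2}\cos kx}
 \qquad\Big(W_0=\frac4{1+x^2},\quad W_1=2\Big)
\end{equation}
with the slowly varying wavenumber
\begin{equation}\label{env}
 k=\sqrt{1-e^{2\eps x}},\qquad x<0 .
\end{equation}
This calculation is formal and is restricted to small $\eps$.

Since then the dispersive shocks of the inviscid BO equation have been treated
rigorously by means of an explicit solution formula \cite{gerard,BGGM,GGM}.
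Work on the viscous equation includes the inviscid limit on fixed time intervals
\cite{GPWW,molinet} and the adiabatic decay of solitons \cite{GSS}. There are
also stability criteria for fronts of Burgers equations with general dispersion
\cite{BBHY,SS}, in which the front is taken as given. For (\ref{bob}) there is
no phase plane, and we know of no earlier proof that a stationary bore exists.

In this paper we construct the bore and determine its structure without
averaging. In Sections II and III we prove that it exists for every $\eps>0$,
that every nonconstant bounded traveling wave is a bore, and that every bore has
the pole expansion (\ref{expansion}) and the algebraic tails (\ref{tails}). In
Section IV we prove the asymptotic law (\ref{KX})--(\ref{main}), which contains
the envelope (\ref{env}) and also gives the distances between the leading
solitons. In Section V we prove uniqueness for $0<\eps<\eps_0$, with some
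$\eps_0>0$, and for $\eps\ge1$.

\section{Stationary waves of the Benjamin-Ono-Burgers equation}

Let $u=V+\phi(x-Vt)$ be a traveling wave which is bounded together with its
derivatives. From now on $x$ is the moving coordinate. We denote by $\cP$ the
Poisson extension to the half-plane $y>0$ and put $\Phi=\cP\phi$. The operator
$\Lambda=-H\prt_x$ acts on bounded functions as $\Lambda\phi=-\Phi_y(x,0)$. One
integration of (\ref{bob}) gives $\Lambda\phi+\eps\phi'=(\phi^2-b)/2$ with a
constant $b$.

Since $\Phi$ is harmonic and its $m$th derivatives are $O((1+y)^{-m})$, we have
an identity of the type used by Cabr\'e and Sol\`a-Morales \cite{CSM},
\begin{equation}\label{ham}
 \frac{d}{dx}\left[\frac12\int_0^\infty(\Phi_y^2-\Phi_x^2)\,dy
 +\frac{b\phi}2-\frac{\phi^3}6\right]
 =\phi'\Big(\Lambda\phi-\frac{\phi^2-b}2\Big)=-\eps\phi'^2 .
\end{equation}
The bracket is bounded, so $\phi'\in L^2$, and then $\phi^2-b\in L^2$ by the
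equation. Hence $\phi$ has limits $\phi_\pm$ at $\pm\infty$, with
$\phi_\pm^2=b$. Multiplying the equation by $\phi'$ and using the antisymmetry
of $H$, we get
\begin{equation}\label{energy}
 \eps\int\phi'^2dx=\frac b3(\phi_--\phi_+).
\end{equation}
Thus a nonconstant wave has $b>0$ and $\phi_\pm=\mp\sqrt b$. The Galilean
transformation and the scaling $u\to\lambda u(\lambda x,\lambda^2t)$ do not
change $\eps$, so we may take $V=b=1$. Every nonconstant wave then solves
\begin{equation}\label{bore}
 \Lambda\phi+\eps\phi'=\tfrac12(\phi^2-1),\qquad \phi(\pm\infty)=\mp1,
 \qquad u=1+\phi ,
\end{equation}
and we call it a bore.

To construct a bore we connect (\ref{bore}) with the Burgers shock
$\phi_0=-\tanh(x/2\eps)$. For $0\le\mu\le1$ and $\phi\in\phi_0+H^1(\mathbb R)$
put
\begin{equation}
 N(\mu,\phi)=\Big(\mu\Lambda\phi+\eps\phi'-\tfrac12(\phi^2-1),\
 \int\phi'^2\tanh x\,dx\Big)\in L^2\times\mathbb R .
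\end{equation}
This map is smooth. Its second component is strictly monotone under translation
of $\phi$ and fixes the position of the wave. At $\mu=0$ the only zero is
$\phi_0$.

The linearization of the first component is
$\mu\Lambda+\eps\prt_x-\phi:H^1\to L^2$. Its limits at $\pm\infty$ have the
symbols $\mu|\xi|+i\eps\xi\pm1$ and are invertible. The commutator of $\Lambda$
with a smooth step function is compact from $H^1$ to $L^2$. A partition of unity
therefore gives an inverse modulo compact operators, and the linearization is
Fredholm. At $(0,\phi_0)$ it is onto, and its kernel is spanned by $\phi_0'$.
The derivative of the second component along $\phi_0'$ equals
$-\int\phi_0'^2\cosh^{-2}x\,dx\ne0$. So $\prt_\phi N$ is invertible at
$(0,\phi_0)$ and, by continuity, has index zero everywhere.

Next we show that the zeros of $N$ form a compact set. The identity
(\ref{energy}) holds for every $\mu$, and $\Lambda\phi$ is orthogonal to
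$\phi'$. Every zero therefore satisfies
\begin{equation}\label{apriori}
 \|\phi'\|_2^2=\frac2{3\eps},\qquad
 \|\phi^2-1\|_2=2\sqrt{\mu^2+\eps^2}\,\|\phi'\|_2,\qquad
 \int|\phi^2-1|\,|\phi'|\,dx\le\frac{4\sqrt{1+\eps^2}}{3\eps}.
\end{equation}
The last inequality bounds $\sup|\phi|$. Given a sequence of zeros
$(\mu_m,\phi_m)$, choose translates $\psi_m$ of $\phi_m$ with $\psi_m(0)=0$.
Along a subsequence, $\mu_m\to\mu$ and $\psi_m\to\psi$ locally uniformly. The
limit solves the equation, has $\psi',\psi^2-1\in L^2$, and is not constant
because $\psi(0)=0$. By (\ref{energy}), $\psi(\pm\infty)=\mp1$ and
$\|\psi'\|_2^2=2/(3\eps)$.

Hence $\psi_m'\to\psi'$ strongly in $L^2$. By the equation,
$\psi_m^2-\psi^2\to0$ in $L^2$, then also in $H^1$, and so uniformly. Outside a
fixed interval, $\psi_m$ thus has the sign of $\psi$ and $|\psi_m+\psi|\ge1$.
It follows that $\psi_m-\psi\to0$ in $H^1$. The second component of $N$ now
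shows that the translations were bounded, which proves compactness.

Fredholm maps are locally proper, so $N$ is proper on a closed neighborhood of
its zero set. Suppose that it had no zero at $\mu=1$. By the Sard-Smale theorem
\cite{smale}, $N$ has regular values arbitrarily close to $0$. The preimage of
such a value in this neighborhood would be a compact one-dimensional manifold
with exactly one boundary point, which is impossible. Hence (\ref{bore}) has a
solution, and differentiation of the equation shows that $\phi'\in H^m$ for all
$m$. \emph{Thus a bore exists for every $\eps>0$.}

We shall also need bounds which are uniform as $\eps\to0$. Extending
(\ref{bore}) harmonically, with $U=\cP u$, and integrating along the lines
$x+\eps y=\mathrm{const}$, we find
\begin{equation}\label{pos}
 U+\eps U_x-U_y=\tfrac12\cP[u^2],\qquad
 u(x)=\frac12\int_0^\infty e^{-y}\,\cP[u^2](x-\eps y,y)\,dy>0 .
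\end{equation}
Let $\eps\le1$ and $M=\sup u\ge2$. Harnack's inequality $|\nabla U|\le U/y$ and
the inequality $U^2\le\cP[u^2]$ give $\cP[u^2]\le4(1+\sqrt2)^2<24$ for $y\ge1$.
Comparison of the Poisson kernels then gives $\cP[u^2]\le\min(M^2,24/y)$ for
$y\le1$. So (\ref{pos}) yields $M\le C(1+\ln M)$, and $M$ is bounded. The
operator $(\Lambda+\eps\prt_x+1)^{-1}$ gains one derivative in H\"older spaces,
uniformly in $\eps$. Therefore each derivative of a bore is bounded by a
constant independent of $\eps\in(0,1]$ and of the bore.

\section{Pole representation of the bore}

Special solutions given by pole expansions are well known for the BO equation
\cite{CLP} and for dissipative equations containing the Hilbert transform
\cite{LC,TFH}. Here we show that every bore has such an expansion. In this
Section $\eps$ is fixed and the constants may depend on it. We write
\begin{equation}
 p=\eps-i,\qquad \alpha=\arctan\eps,\qquad
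 ip=|p|e^{i\alpha},\qquad i\bar p=-|p|e^{-i\alpha}.
\end{equation}
Let $f(z)$, $z=x+iy$, be holomorphic for $y>0$ with $2\re f=\Phi$, and put
$q=\frac14-if'$. Then $|f'|\le C/(1+y)$, $|f''|\le C/(1+y)^2$ and
$|f|\le C\ln(2+|z|)$. On the real axis, (\ref{bore}) takes either of the forms
\begin{equation}\label{ric}
 4\re(pf')=\phi^2-1,\qquad \bar p\phi'=\tfrac12\phi^2-2q .
\end{equation}
The second is a Riccati equation. The function
$\chi=\exp(-\int_0^x\phi/2\bar p)$ therefore satisfies
\begin{equation}\label{ode}
 \bar p^{\,2}\chi''=q\chi ,
\end{equation}
and this equation continues it to the upper half-plane with
$|\chi|\le Ce^{C|z|}$.

Put $f^*(z)=\overline{f(\bar z)}$. Define
$\sigma=\exp(-\int_0^zf^*/2\bar p)$ for $y\le0$ and
$\sigma=\chi\exp(\int_0^zf/2\bar p)$ for $y\ge0$. The two expressions agree on
the real axis, where $\phi=f+f^*$. So $\sigma$ is an entire function of order at
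most one. Its zeros $\zeta_l=x_l+iy_l$ are those of $\chi$; they are simple and
have $y_l>0$. Hadamard's factorization gives
\begin{equation}\label{fprime}
 f'=\sum_l\frac{2p}{(z-\bar\zeta_l)^2},\qquad
 \phi'=\sum_l\left[\frac{2\bar p}{(z-\zeta_l)^2}
 +\frac{2p}{(z-\bar\zeta_l)^2}\right].
\end{equation}
There are infinitely many poles, because $\phi(+\infty)\ne\phi(-\infty)$. Since
$\phi=-2\bar p\chi'/\chi$ and $\chi''(\zeta_j)=0$, the Laurent series at a pole
has no constant term:
\begin{equation}\label{laurent}
 \phi=-\frac{2\bar p}{z-\zeta_j}+O(z-\zeta_j).
\end{equation}

To locate the poles we use Hille's Green transform \cite{hille}. Parametrize the
segment between two zeros by $s\in[0,1]$, and let $D$ be their difference.
Multiplication of (\ref{ode}) by $\bar\chi$ and integration give
\begin{equation}\label{green}
 \frac{|p|^2e^{-2i\alpha}}{D^2}\int_0^1|\chi_s|^2ds=\int_0^1q|\chi|^2ds .
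\end{equation}
Hence $|D|\ge\pi|p|/\sup|q|^{1/2}$. Moreover, $\re(ipq)=\phi^2/4$ on the real
axis, so $\re(e^{i\alpha}q)>0$ above it. Therefore $D=\pm|D|e^{-i\theta}$ with
$|\theta-\alpha/2|<\pi/4$. The segments joining the poles thus have bounded
slopes, and the real parts $x_l$ are uniformly separated.

The function $f'$ is the Poisson integral of a uniformly continuous $L^2$
function, so $q\to1/4$ as $z\to\infty$. If a sequence of poles tended to
infinity at bounded height, the corresponding normalized translates of $\chi$
would converge to $\exp(\pm z/2\bar p)$, which has no zeros. So the heights tend
to infinity. Within a bounded distance of a pole $\zeta$ of large height $y$ we
have $q=q(\zeta)+O(y^{-2})$, and $\chi$ is a perturbation of a multiple of
$\sinh[\sqrt{q(\zeta)}(z-\zeta)/\bar p]$. The next pole on the left is therefore
$\zeta+\pi i\bar p\,q(\zeta)^{-1/2}+O(y^{-2})$, which is higher than $\zeta$.
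This excludes an infinite sequence of poles going to the right. We can thus
number them so that $x_1>x_2>\cdots$, and
\begin{equation}\label{far}
 \zeta_{n+1}-\zeta_n=\pi i\bar p\,q(\zeta_n)^{-1/2}+O(n^{-2}),\qquad
 \zeta_n=2\pi i\bar p\,n+O(\ln n).
\end{equation}

Integration of (\ref{fprime}) now yields the exact representation
\begin{equation}\label{expansion}
 u(z)=\frac{2\alpha}\pi-2\sum_{l=1}^\infty
 \left[\frac{\eps+i}{z-\zeta_l}+\frac{\eps-i}{z-\bar\zeta_l}\right].
\end{equation}
The brackets are $O(l^{-2}\ln l)$ by (\ref{far}). The constant is fixed by
$u(+\infty)=0$, since for $z\to+\infty$ the series tends, as a Riemann sum, to
$\int_0^\infty[\bar p/(1-2\pi i\bar ps)+p/(1+2\pi ips)]ds=\alpha/\pi$. Then
(\ref{laurent}) gives the equations of equilibrium
\begin{equation}\label{equil}
 \frac p{\zeta_j-\bar\zeta_j}+\sum_{l\ne j}
 \left[\frac{\bar p}{\zeta_j-\zeta_l}+\frac p{\zeta_j-\bar\zeta_l}\right]
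 =\frac\alpha\pi-\frac12 .
\end{equation}

For real $x\to\pm\infty$, Eqs.~(\ref{fprime}) and (\ref{far}) give
$f'=-i/(\pi x)+O(x^{-2}\ln|x|)$ and $f''=i/(\pi x^2)+O(|x|^{-3}\ln|x|)$.
Substituting into the first equation (\ref{ric}) and its derivative, we obtain
\begin{equation}\label{tails}
 u(x)-u(\pm\infty)=\frac2{\pi|x|}+O\Big(\frac{\ln|x|}{x^2}\Big),\qquad
 u'(x)\sim\mp\frac2{\pi x^2}.
\end{equation}
The coefficient does not depend on the viscosity. The left state is approached
from above, so \emph{no bore is monotone}. Since $u$ is analytic and $u'\ne0$
far away, \emph{every bore has only finitely many crests}. In contrast, the wave
(\ref{W}), (\ref{env}) has infinitely many crests and an exponential tail.

One real combination of the equations of equilibrium has a useful sign
property. Consider
\[
 h=\re\frac\phi{\bar p}-\frac{\eps\Phi}{|p|^2}
 +2\sum_l\re\Big[\frac1{z-\zeta_l}-\frac1{z-\bar\zeta_l}\Big],\qquad y\ge0 .
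\]
It vanishes on the real axis, and (\ref{fprime}) gives
$\prt h/\prt z=\bar p^{-1}(p-2\eps+\bar p)\sum(z-\bar\zeta_l)^{-2}=0$. So $h=0$.
Letting $z\to\zeta_j$ and using (\ref{laurent}), we get
\begin{equation}\label{force}
 \sum_{l\ne j}F_{jl}=\frac{\eps\,\Phi(\zeta_j)}{2(1+\eps^2)},\qquad
 F_{jl}=\frac{4y_jy_l(x_j-x_l)}{|\zeta_j-\zeta_l|^2|\zeta_j-\bar\zeta_l|^2}.
\end{equation}
This is a balance between the mutual repulsion of the poles and a viscous drag.
As $F_{jl}=-F_{lj}$, the total force exerted on the first $n$ poles by the
others is
\begin{equation}\label{pressure}
 \Pi_n\equiv\sum_{j\le n<l}F_{jl}
 =\frac\eps{2(1+\eps^2)}\sum_{j\le n}\Phi(\zeta_j),
\end{equation}
where all the terms on the left are positive. This exact relation will replace
the Whitham equations.

\section{Dispersive shock (bore) at small viscosity}

Now let $\eps\to0$, and put $d_n=x_n-x_{n+1}$. In this Section the positive
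constants $c,C$ and the terms $o(1)$ are uniform in $n$ and in the choice of the
bore. To prove such statements it suffices to take an arbitrary sequence of
bores and indices $n=n(\eps)$ and to pass to subsequences. By Section II, $q$
and the real values of $\phi$ are uniformly bounded, and $|q-1/4|\le C/y$. The
Riccati equation on vertical lines gives $y_n\ge c$, and (\ref{green}) gives
$d_n\ge c$.

\emph{Local form of the wave.} The translates $u(x_n+\cdot)$ converge locally,
along a subsequence, to a bounded solution of $\Lambda u+u=u^2/2$. The nonzero
bounded solutions are the translates of $W_k$, $0\le k\le1$. This classification
and the idea of its proof are due to Amick and Toland \cite{AT}. We include a
short version of the argument.

For a nonzero solution, $U>0$ by (\ref{pos}). Let $\hat U$ be a harmonic
conjugate of $U$ and $Z=U_x/U+\hat U/2$. Both $U$ and $UZ$ are harmonic, so
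$\nabla\cdot(U^2\nabla Z)=0$. Differentiating the boundary condition
$(\ln U)_y=1-U/2$ in $x$ gives $Z_y=0$ at $y=0$. Put $Z_R=\hat U(iR)/2$. Since
$|\nabla\hat U|\le C/y$, the integral of $U^2(Z-Z_R)^2$ over the half-disk
$|z|<2R$ is $O(R^2)$. Multiply the equation by $\eta^2(Z-Z_R)$, where $\eta$ is
a cutoff between the radii $R$ and $2R$. This gives
\[
 \iint\eta^2U^2|\nabla Z|^2\le
 C\Big(\iint_{R<|z|<2R}\eta^2U^2|\nabla Z|^2\Big)^{1/2}.
\]
So $\iint U^2|\nabla Z|^2$ is finite, and letting $R\to\infty$ shows that it is
zero. Choose $\hat U$ so that $Z=0$. Then $g=(U+i\hat U)/2$ satisfies
$g'=\frac i2(g^2-k^2)$ with a real constant $k^2$, and the boundary condition
becomes $|g-1|^2=1-k^2$. For $k^2<0$ there is no solution which is holomorphic
with $\re g>0$ in the half-plane. For $0\le k\le1$, integration gives (\ref{W}).

The poles of $W_k$ in the upper half-plane are $2\pi m/k+iY(k)$,
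$m\in\mathbb Z$, where
\begin{equation}
 Y(k)=\frac{\artanh k}k
\end{equation}
increases from $1$ to $\infty$. The soliton $W_0$ has the single pole $i$. The
translates of $q$ and of the normalized $\chi$ converge together with those of
$u$. By Hurwitz's theorem and the bound on the slopes, one of the following
cases occurs along a subsequence.

\begin{enumerate}
\item[(a)] $y_n\to Y(k)$ with $0<k<1$. Then $u(x_n+\cdot)\to W_k$, and
$\zeta_{n+m}-x_n\to-2\pi m/k+iY(k)$ for each fixed $m$.
\item[(b)] $y_n\to1$. Then $u(x_n+\cdot)\to W_0$, and the distances to the
neighboring poles tend to infinity.
\item[(c)] $y_n\to\infty$. Then, for each fixed $R$,
$\zeta_{m+1}-\zeta_m\to-2\pi$ uniformly for $|m-n|\le Ry_n$, and $u\to2$
uniformly for $|x-x_n|\le Ry_n$.
\end{enumerate}

Only (c) needs further proof. Its first assertion follows step by step from
(\ref{ode}), since $q=1/4+O(1/y)$ and $\bar p\to i$. Then (\ref{fprime}) gives
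$f'=O(1/y_n)$ in the half-strip $|x-x_n|\le Ry_n$, $y\ge0$. By (\ref{ric}),
$\phi$ is uniformly close to $1$ or to $-1$ on its base. On a vertical line we
have $\prt_y\phi=(i/\bar p)[(\phi^2-1)/2+o(1)]$ with $i/\bar p\to1$, and $-1$ is
an attracting equilibrium of the limiting equation. A solution starting near
$-1$ could not reach the pole $\zeta_n$. Hence $\phi\to1$ on the base.

In case (b) the neighbors of $\zeta_n$ are again of type (b), because poles of
the other types have neighbors at bounded distance on both sides. The harmonic
extension of $W_k$ at $iY(k)$ equals $2k\coth kY(k)=2$, and this value holds
also for $k=0$. In all three cases, therefore, $\Phi(\zeta_n)\to1$, and
\begin{equation}\label{local}
 y_{n+1}-y_n=o(1),\qquad \Pi_n=\frac{\eps n}2\,(1+o(1)).
\end{equation}
We also obtain the profile, uniformly on the whole axis:
\begin{equation}\label{profile}
 u(x)=o(1)+\begin{cases}
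 W_{\kappa_n}(x-x_n),& x_{n+1}\le x\le x_n,\\
 W_0(x-x_1),& x\ge x_1,\end{cases}
 \qquad \kappa_n=\min\Big(1,\frac{2\pi}{d_n}\Big).
\end{equation}
At bounded distance from the points $x_n$ this is (a)--(c). At distance at least
$R$ from all of them, (\ref{fprime}) and (\ref{ric}) give $\phi^2=1+O(1/R)$. By
continuity $\phi$ stays near the value $-1$ which it has on the flank of the
adjacent soliton, so both sides of (\ref{profile}) are $O(1/R)$ there. It
remains to find the distances $d_n$.

\emph{Estimate of the distant forces.} In case (c) the pairs with
$n-y_n\le j\le n$ and $n+y_n\le l\le n+2y_n$ contribute at least $cy_n$ to
$\Pi_n$. This bounds the heights. For $\eps n\le1$ we then have
$\Pi_n\ge F_{n,n+1}\ge c/d_n^3$. Thus (\ref{local}) gives
\begin{equation}\label{bounds}
 y_n\le C(1+\eps n),\qquad d_n\ge c\max\{1,(\eps n)^{-1/3}\}.
\end{equation}
For $j<l$ it follows that
\[
 F_{jl}\le\frac{4y_jy_l}{(x_j-x_l)^3}\le
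 C\,\frac{(1+\eps j)\,\eps l}{(l-j)^3}.
\]
There are $\min(r,n)$ pairs $j\le n<l$ with $l-j=r$. They have $l\le n+r$, and
$\min(r,n)(n+r)\le2nr$. Consequently, for $R\ge1$,
\begin{equation}\label{tail}
 \sum_{\substack{j\le n<l\\ l-j>R(1+\eps n)}}F_{jl}\le\frac{C\eps n}R .
\end{equation}
Call the other pairs near. If $R$ is large and fixed, the near pairs contribute
at least $\eps n/4$. For $\eps n\le1$ their number is bounded and each gives at
most $C/d_n^3$. Hence
\begin{equation}\label{gaps}
 c(\eps n)^{-1/3}\le d_n\le C(\eps n)^{-1/3}\qquad(\eps n\le1).
\end{equation}

\emph{The modulated part of the bore.} For a periodic chain with spacing $d$ and
height $Y$, the sum defining $\Pi_n$ equals
\begin{equation}\label{S}
 S(d,Y)=\sum_{r=1}^\infty\frac{4Y^2}{d(r^2d^2+4Y^2)}
 =\frac1{2d}\Big(\frac{2\pi Y}d\coth\frac{2\pi Y}d-1\Big)\le\frac{\pi Y}{d^2}.
\end{equation}
Let $\eps n\to s\in(0,\infty)$. Case (c) is excluded by (\ref{bounds}). Case (b)
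is excluded because the contribution of the near pairs would tend to zero. So
(a) holds, and (\ref{local}), (\ref{tail}) give $S(2\pi/k,Y(k))=s/2$. That is,
\begin{equation}\label{mid}
 d_n\to\frac{2\pi}k,\qquad y_n\to Y(k),\qquad \artanh k-k=2\pi s .
\end{equation}

Let $\eps n\to\infty$. By (\ref{local}), the heights in the near pairs are
$y_n+o(\eps n)$. If $y_j,y_l\le Y$ and $a=x_j-x_l$, then
$F_{jl}\le4Y^2/[a(a^2+4Y^2)]$. By (\ref{S}) the near pairs thus contribute at
most $Cy_n+o(\eps n)$. Hence $c\eps n\le y_n\le C\eps n$, and (c) applies to all
the near pairs. Their sum is $1+o(1)$ times the corresponding part of
$S(2\pi,y_n)$, and the rest of $S(2\pi,y_n)$ is $O(\eps n/R)$. Since $R$ is
arbitrary and $S(2\pi,y_n)\sim y_n/4\pi$, we find
\begin{equation}\label{rear}
 d_n\to2\pi,\qquad y_n\sim2\pi\eps n .
\end{equation}

\emph{The leading solitons.} If $\eps n\to0$, then (b) holds by (\ref{gaps}),
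and $y_n\to1$. Consider first fixed indices. Along a subsequence,
$(\eps/2)^{1/3}d_m\to\gamma_m$ for every $m$, with $c\le m^{1/3}\gamma_m\le C$.
By (\ref{local}) and (\ref{tail}),
\begin{equation}\label{chain}
 \sum_{j\le n<l}(\gamma_j+\dots+\gamma_{l-1})^{-3}=\frac n4,\qquad n\ge1 .
\end{equation}
This is a chain with inverse-cube repulsion in a uniform field. By analogy with
Calogero's equilibria at the zeros of Hermite polynomials \cite{calogero}, we
try the zeros $0>a_1>a_2>\cdots$ of the Airy function. Airy's equation gives
$\Ai(a_j+t)=\Ai'(a_j)\,t\,(1+a_jt^2/6+t^3/12+\cdots)$. Comparing the cubic term
of the logarithm with the Hadamard product, we get
$\sum_{l\ne j}(a_j-a_l)^{-3}=1/4$. So the numbers $a_m-a_{m+1}$ solve
(\ref{chain}). They are also of order $m^{-1/3}$, because
\begin{equation}\label{airyzeros}
 \tfrac43|a_m|^{3/2}=2\pi\big(m-\tfrac14\big)+O(1/m).
\end{equation}

There is no other solution of this order. Put
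$\delta_m=\gamma_m-(a_m-a_{m+1})$ and subtract the two systems (\ref{chain}). By
the mean value theorem,
\[
 \sum_mT_{nm}\delta_m=0,\qquad
 T_{nm}=\sum_{j\le\min(n,m)}\ \sum_{l>\max(n,m)}b_{jl},\qquad
 0<b_{jl}\le\frac{Cl^{4/3}}{(l-j)^4},\qquad b_{n,n+1}\ge cn^{4/3}.
\]
The quadratic form of $T$ on a finite sequence $v$ is
$\sum_{j<l}b_{jl}(v_j+\dots+v_{l-1})^2\ge c\sum n^{4/3}v_n^2$. For
$j\le n\le m$ we have $\sum_{l>m}b_{jl}\le Cm^{4/3}(m+1-j)^{-3}$, and therefore
\[
 T_{nm}\le\frac{Cm^{4/3}}{(1+m-n)^2}\min\Big(1,\frac n{1+m-n}\Big)
 \le\frac{C(nm)^{2/3}}{(1+m-n)^2}.
\]
So the matrix $\hat T_{nm}=(nm)^{-2/3}T_{nm}$, extended by the identity to
nonpositive indices, is invertible on $\ell^2(\mathbb Z)$. Jaffard's theorem
\cite{jaffard} states that if a matrix is invertible on $\ell^2(\mathbb Z)$ and
its entries are $O((1+|n-m|)^{-\beta})$ with $\beta>1$, then so are the entries
of its inverse. Here $\beta=2$. The sequence $v_m=m^{2/3}\delta_m=O(m^{1/3})$
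satisfies $\hat Tv=0$, and the double series $\hat T^{-1}\hat Tv$ converges
absolutely. Hence $v=0$, and for each fixed $n$
\begin{equation}\label{airy}
 x_n-x_1=\Big(\frac2\eps\Big)^{1/3}\big(a_n-a_1+o(1)\big).
\end{equation}

Finally, let $n\to\infty$ and $\eps n\to0$. The limits
$\gamma_m=\lim(\eps n)^{1/3}d_{n+m}$, $m\in\mathbb Z$, lie between two positive
constants. They satisfy (\ref{chain}) with indices in $\mathbb Z$ and with $1/8$
on the right. The constant $(4\pi^2/3)^{1/3}$ is a solution. The same argument,
without the weights, shows that it is the only one. Thus
\begin{equation}\label{inter}
 d_n\sim2\pi(6\pi\eps n)^{-1/3}.
\end{equation}

\emph{The uniform law.} All these regimes can be combined. Define
$K_n\in(0,1)$ and $X_n<0$ by
\begin{equation}\label{KX}
 \artanh K_n-K_n=\frac43\,\eps|a_n|^{3/2},\qquad
 X_n=\frac1{2\eps}\ln(1-K_n^2).
\end{equation}
For fixed $n$ we have $X_n\sim(2/\eps)^{1/3}a_n$. For $n\to\infty$,
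Eq.~(\ref{airyzeros}) and the relation $dX/d(\artanh K-K)=-1/(\eps K)$ give
$X_n-X_{n+1}\sim2\pi/K_n$. Comparing with (\ref{mid}), (\ref{rear}),
(\ref{airy}) and (\ref{inter}), we arrive at the main asymptotic result.
\emph{As $\eps\to0$, every bore has the form (\ref{profile}), where}
\begin{equation}\label{main}
 \sup_{n\ge1}\left(\Big|\frac{x_n-x_{n+1}}{X_n-X_{n+1}}-1\Big|
 +\Big|\frac{y_n}{Y(K_n)}-1\Big|\right)\longrightarrow0 .
\end{equation}

Choose the origin so that $x_1=X_1$. Then $x_n=X_n(1+o(1))$ and
$\kappa_n=\sqrt{1-e^{2\eps x_n}}+o(1)$, uniformly in $n$. This proves the
envelope (\ref{env}), as well as the limiting amplitude $\max u\to4$ predicted
in \cite{MSKK}. The number of waves between the front and a point $x$, when it
is large, is asymptotic to
\begin{equation}\label{count}
 \frac{\artanh k-k}{2\pi\eps}=\frac1{2\pi}\int_x^0k\,dx .
\end{equation}
Hence the phase is given by $\int k\,dx$ to leading order. The expression
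$k(x)x$ used for the phase in the preprint version of \cite{MSKK} would
overestimate the number of waves near the front by the factor $3/2$.

\section{Uniqueness of the bore}

For $j<l$ write
\[
 D_{jl}=\zeta_j-\zeta_l=\rho e^{-i\theta},\qquad
 E_{jl}=\zeta_j-\bar\zeta_l=\rho_*e^{i\theta_*},
\]
so that $\rho<\rho_*$ and $|\theta|<\theta_*<\pi/2$. We first show that, for any
$\eps>0$, there is at most one bore, up to translation, whose poles satisfy
\begin{equation}\label{G}
 |\theta-\alpha|<\min(\theta_*,\pi/4)\qquad\text{for all }j<l .
\end{equation}

Take two such bores, mark the second by a tilde, and put
$A_j=\zeta_j-\tilde\zeta_j$. By (\ref{far}), $A_j=O(\ln j)$. Then (\ref{fprime})
gives $q(\zeta_j)-\tilde q(\tilde\zeta_j)=O(j^{-2}\ln j)$, and (\ref{far})
improves to
\begin{equation}\label{A}
 A_{j+1}-A_j=O(j^{-2}\ln j),\qquad A_j=A_\infty+O(j^{-1}\ln j).
\end{equation}
Subtracting the two systems (\ref{equil}) and dividing by $p$, we obtain
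\begin{equation}\label{diff}
 \sum_{l\ne j}L_{jl}(A_j-A_l)+\sum_lB_{jl}(A_j-\bar A_l)=0,\qquad
 L_{jl}=\frac{e^{-2i\alpha}}{D_{jl}\tilde D_{jl}},\qquad
 B_{jl}=-\frac1{E_{jl}\tilde E_{jl}}.
\end{equation}
Here $L$ is symmetric, $|L_{jl}|\le C(j-l)^{-2}$ and
$|B_{jl}|\le C(j+l)^{-2}$. The matrix $i/E_{jl}=\int_0^\infty e^{isE_{jl}}ds$ is
a Gram matrix, and so is $i/\tilde E_{jl}$. By Schur's product theorem, $B$ is
Hermitian and nonnegative.

By (\ref{A}), Eq.~(\ref{diff}) gives
$(A_\infty-\bar A_\infty)\sum_lB_{jl}=O(j^{-2}\ln^2j)$. On the other hand,
\[
 j\sum_lB_{jl}\to\frac1{4\pi^2}\int_0^\infty\frac{ds}{(\bar p+ps)^2}
 =\frac1{4\pi^2|p|^2}.
\]
So $A_\infty$ is real, and a translation of one bore makes it zero. Now multiply
(\ref{diff}) by $\bar A_j$, sum over $j$ and take the real part. The double
series converge absolutely by (\ref{A}), and symmetrization gives
\begin{equation}\label{form}
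 \sum_{j<l}w_{jl}|A_j-A_l|^2+2\sum_{j,l}B_{jl}\im A_j\im A_l=0,
\end{equation}
where
\[
 w_{jl}=\re(L_{jl}+B_{jl})
 =\frac{\cos(\theta+\tilde\theta-2\alpha)}{\rho\tilde\rho}
 -\frac{\cos(\theta_*+\tilde\theta_*)}{\rho_*\tilde\rho_*}.
\]
Under (\ref{G}) the first cosine is positive and exceeds the second, so
$w_{jl}>0$. Hence all $A_j$ are equal, and therefore zero. By
(\ref{expansion}) the two bores coincide. It remains to verify (\ref{G}).

\emph{Small viscosity.} By (\ref{local}), $\theta\to0$ uniformly as $\eps\to0$.
So $|\theta-\alpha|<\pi/4$ for small $\eps$. The inequality
$\theta-\alpha<\theta_*$ always holds, and we only need
$\theta+\theta_*>\alpha$. From (\ref{KX}),
$Y(K_l)=[\ln(1+K_l)+\eps|X_l|]/K_l\ge\eps|X_l|$. So (\ref{main}) gives
$y_l\ge(1-o(1))\,\eps(x_1-x_l)$. If $\theta+\theta_*\le\alpha$ along a sequence
$\eps\to0$, then $\theta_*\to0$ and
\[
 \theta+\theta_*\sim\tan\theta+\tan\theta_*=\frac{2y_l}{x_j-x_l}
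 \ge(2-o(1))\,\eps .
\]
This contradicts $\alpha<\eps$. Thus (\ref{G}) holds for every bore when $\eps$
is smaller than some $\eps_0>0$.

\emph{Viscosity $\eps\ge1$.} Let $m=\max\phi$. The function $\phi$ passes from
$1$ to $m$ and then to $-1$, so (\ref{apriori}) gives
$\frac23(m-1)^2(m+2)+\frac43\le\frac{4\sqrt2}3$. Hence $m<3/2$, and $|\phi|<3/2$
on the real axis by (\ref{pos}). Since $\|f'\|_2^2=\|\phi'\|_2^2/2=1/(3\eps)$,
Cauchy's formula gives
\begin{equation}\label{qbound}
 \big|q-\tfrac14\big|\le(12\pi\eps y)^{-1/2}.
\end{equation}
Integrate the Riccati equation (\ref{ric}) along a vertical line. For $y\le1$,
using $|p|\ge\sqrt2$, we find
\[
 |\phi(x+iy)|\le\frac32+\sqrt2\Big(\frac14+\frac2{\sqrt{12\pi}}\Big)
 +\frac1{2\sqrt2}\int_0^y|\phi(x+is)|^2ds .
\]
The first two terms add up to less than $2.32$, and $2\sqrt2/2.32>1$. So $\phi$
has no pole with $0\le y\le1$. For $y\ge1$, Eq.~(\ref{qbound}) gives
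$|q-1/4|<1/(4\sqrt2)$, because $12\pi>32$. Hence $|\arg q|<\pi/4$ on every
segment joining two poles, and (\ref{green}) yields $|\theta-\alpha|<\pi/8$. As
$\alpha\ge\pi/4$, we have $\theta_*>\theta>\pi/8$, and (\ref{G}) follows.

\emph{Thus the bore is unique up to translation for $0<\eps<\eps_0$ and for
$\eps\ge1$.}

\section{Conclusion}

We have shown that the stationary bore predicted in \cite{MSKK} for weak
friction exists as an exact solution of the BOB equation at every viscosity. It
is an equilibrium of an infinite chain of poles. As $\eps\to0$, the balance of
forces in the chain gives the Whitham envelope uniformly over the whole bore and
places the leading solitons at the zeros of the Airy function, on the scale
$(2/\eps)^{1/3}$. At every fixed $\eps$ the bore has the tails $2/(\pi|x|)$ and
finitely many crests.

Some questions remain open. We have not proved uniqueness for
$\eps_0\le\eps<1$, where it would suffice to verify (\ref{G}), and our argument
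gives no numerical value of $\eps_0$. The errors in (\ref{main}) are relative,
so the accumulated phase is not determined to within one wavelength. We have
also not addressed the convergence of time-dependent solutions to the bore.

\end{document}
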